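# Saturation and Build-up Time of the Nonlinear Inverse Spin Galvanic Effect in Anisotropic Disorder-free Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A constant force polarizes a clean gas with spin-orbit coupling (SOC). Beyond linear response, the total polarization has so far been obtained by numerical integration or from adiabatic approximations. We determine its saturation value and its build-up time analytically, for any linear SOC, Zeeman field and temperature. For small spin splitting, the saturation value reduces to a single explicit integral, valid at every force and anisotropy. For any splitting we derive the weak-force and strong-force laws. The build-up time grows with the anisotropy at weak force and becomes universal at strong force. We then include spin-independent interactions of any strength. To second order in the SOC, the whole time evolution is fixed by the optical spin conductivity, and interactions can only increase the final polarization. At this order a three-dimensional gas with contact interactions does not saturate: its polarization grows as the square root of time, with a coefficient set by Tan's contact.

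## Introduction

In a conductor without an inversion center, a current is generally accompanied by a spin polarization [1–3]. This inverse spin galvanic effect originates in the SOC, whose Rashba [4] and Dresselhaus [5] forms are both linear in momentum. In solids, impurities keep the drift velocity small, and the effect is treated by expanding in the electric field. Recent work covers the linear response of anisotropic Rashba models [6] and the quadratic response, also in correlated systems [7,8].

Without impurities the drift grows indefinitely and this expansion fails. Vignale and Tokatly [9] mapped the clean Rashba gas onto a family of Landau-Zener problems and found that the polarization saturates. Cold atoms offer such a clean setting, usually with anisotropic SOC [10,11]. For this reason Miatka, Barbieri and Raimondi [12] extended the solution to two different Rashba coefficients and a Zeeman field. They observed that the anisotropy can delay the saturation. The same mapping has recently been used in the theory of electroabsorption [13].

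The solutions of Refs. [9,12] give the spin at each momentum in terms of parabolic cylinder functions, which are then summed numerically. Both works neglect interactions.

Here we obtain the total polarization analytically. We first write the final spin in a form that is Gaussian in the momentum, and we derive a sum rule for the build-up time. This leads to closed expressions for the degenerate gas, Eq. (20), and the thermal gas, Eqs. (25) and (26). It also gives the limiting laws (28)–(30), which hold at any SOC strength. Finally, we treat the interacting gas, with the results (31) and (33)–(35).

## The model and its solution

We set $\hbar=k_B=1$. A gas of spin-one-half fermions is in equilibrium until a uniform force $\mathbf F$ is switched on at $t=0$. In the vector gauge,

$$
H(\mathbf p,t)=\frac{(\mathbf p+\mathbf Ft)^2}{2m}-\mathbf b(\mathbf p+\mathbf Ft)\cdot\boldsymbol\sigma,\qquad \mathbf b(\mathbf p)=M\mathbf p+\mathbf h, \tag{1}
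$$

where $M$ is any real matrix and $\mathbf h$ is the Zeeman field. We write $M\mathbf F=\kappa\,\mathbf e$, with $\kappa>0$ and $|\mathbf e|=1$. The components of $\mathbf b(\mathbf p)$ along and across $\mathbf e$ are $b_\parallel$ and $b_\perp\ge0$, and $b=|\mathbf b|$.

The two-dimensional model of Ref. [12], with $\mathbf F=F\hat{\mathbf x}$, is the case $\mathbf e=\hat{\mathbf y}$ and

$$
b_\parallel=\alpha_2p_x+h_y,\qquad b_\perp^2=(\alpha_1p_y-h_x)^2+h_z^2,\qquad \kappa=\alpha_2F. \tag{2}
$$

We take $\alpha_{1,2}>0$ and measure the anisotropy by $k=\alpha_1/\alpha_2$.

Define $\tau_0=b_\parallel/\sqrt\kappa$, $\Delta=b_\perp/\sqrt\kappa$ and $\tau=\tau_0+\sqrt\kappa\,t$. With the third spin axis along $\mathbf e$, the unit Bloch vector obeys

$$
\mathbf s'=-2\boldsymbol\beta\times\mathbf s,\qquad \boldsymbol\beta=(\Delta,0,\tau), \tag{3}
$$

where a prime denotes $\partial_\tau$. We put $r=|\boldsymbol\beta|$, with initial value $r_0$. Initially $\mathbf s=\boldsymbol\beta/r_0$.

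Differentiating $w=\boldsymbol\beta\cdot\mathbf s$ gives $w'=s_3$, $w''=-2\Delta s_2$ and

$$
Lw\equiv w'''+4(\tau^2+\Delta^2)w'-4\tau w=0. \tag{4}
$$

Conversely, for $\Delta>0$ each solution of Eq. (4) gives a solution of Eq. (3), namely

$$
\left(\frac{w-\tau w'}{\Delta},\ -\frac{w''}{2\Delta},\ w'\right). \tag{5}
$$

For $\Delta=0$ the spin does not move, and the formulas below hold with $W=\tau$.

We build solutions from the function

$$
\Psi(\tau,x)=\sqrt{x/\pi}\;e^{-\tau^2/x}+\tau\,\mathrm{erf}(\tau/\sqrt x). \tag{6}
$$

It solves the heat equation $4\partial_x\Psi=\Psi''$ with $\Psi(\tau,0^+)=|\tau|$. It also satisfies

$$
\Psi'=\mathrm{erf}(\tau/\sqrt x),\qquad \Psi-\tau\Psi'=\tfrac x2\Psi'',\qquad \Psi'''=-\tfrac{2\tau}{x}\Psi''.
$$

Hence $L\Psi=4[(1+x^2)\partial_x+\Delta^2]\Psi'$. With $x=\cot u$, this becomes a total derivative:

$$
e^{-\Delta^2u}\,L\Psi(\tau,\cot u)=-4\,\partial_u\!\left[e^{-\Delta^2u}\,\mathrm{erf}\big(\tau\sqrt{\tan u}\big)\right]. \tag{7}
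$$

Let $P=e^{-\pi\Delta^2}$. Since $L\tau=4\Delta^2$, Eq. (7) shows that

$$
W(\tau)=\sqrt P\,\tau+\Delta^2\int_0^{\pi/2}du\;e^{-\Delta^2u}\,\Psi(\tau,\cot u),\qquad \tau\ge0, \tag{8}
$$

solves Eq. (4). We continue $W$ to all $\tau$ as a solution of that equation.

With $G=e^{-\Delta^2u-\tau^2\tan u}$, the vector $\mathbf n$ associated with $W$ by Eq. (5) has, for $\tau\ge0$, the components

$$
\begin{aligned}
n_1&=\frac{\Delta}{\sqrt\pi}\int_0^{\pi/2}\!du\,\sqrt{\cot u}\;G,\qquad
n_2=-\frac{\Delta}{\sqrt\pi}\int_0^{\pi/2}\!du\,\sqrt{\tan u}\;G,\\
n_3&=\sqrt P+\Delta^2\int_0^{\pi/2}\!du\;e^{-\Delta^2u}\,\mathrm{erf}\big(\tau\sqrt{\tan u}\big).
\end{aligned} \tag{9}
$$

By dominated convergence, $\mathbf n\to\mathbf e$ as $\tau\to\infty$. Equation (3) conserves scalar products, so $\mathbf n$ is a unit vector and the final spin is

$$
N\equiv s_3(\infty)=\mathbf s\cdot\mathbf n=\frac{W(\tau_0)}{r_0}. \tag{10}
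$$

Negative arguments are reached through the even part of $W$, for which we claim

$$
W_+(\tau)\equiv\frac{W(\tau)+W(-\tau)}2=\Delta^2\,\mathrm{Re}\int_\Gamma du\;e^{-\Delta^2u}\,\Psi(\tau,\cot u). \tag{11}
$$

The path $\Gamma$ runs from $0$ to $\pi$ through the upper half plane. There $\mathrm{Im}\cot u<0$, and we take principal square roots.

Both sides of Eq. (11) are even in $\tau$. The left side solves Eq. (4) because that equation is invariant under $\tau\to-\tau$. The right side solves it because the bracket in Eq. (7) vanishes at $u=0$ and $u=\pi$. It remains to compare the values and second derivatives at $\tau=0$. These contain only $\sqrt{\cot u}$ and $\sqrt{\tan u}$, whose singularities are integrable, so $\Gamma$ can be pushed onto the real axis. The interval $(\pi/2,\pi)$ then contributes an imaginary number, and $(0,\pi/2)$ reproduces Eq. (8). This proves Eq. (11).

Integrating the error function by parts gives

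$$
W_+(\tau)=-\frac1{\sqrt\pi}\,\mathrm{Re}\int_\Gamma du\,\sqrt{\cot u}\;\partial_uG . \tag{12}
$$

The same step in Eq. (8), followed by a second integration by parts in $y=\tan u$, gives

$$
W(\tau)=\frac1{2\sqrt\pi}\int_0^\infty\frac{dy}{y^{3/2}}\left(1-e^{-\tau^2y-\Delta^2\arctan y}\right),\qquad\tau\ge0. \tag{13}
$$

These single-spin formulas have close antecedents. The finite-time Landau-Zener problem, including the value $n_3(0)=\sqrt P$, is treated in Ref. [14], and many integrals for products of parabolic cylinder functions are known [15]. The variable $u$ is Schwinger's proper time [16], and contours involving both $0$ and $\pi$ occur for expectation values in a constant electric field [17]. Their use here rests on the fact that $G$ is a Gaussian function of $\mathbf p$.

Equation (13) controls the departure from adiabatic motion. Replacing $\arctan y$ by $0$ or by $y$ gives $\tau\le W\le r$. More precisely,

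$$
0\le r-W(\tau)\le\Delta^2/r^5,\qquad\tau\ge0. \tag{14}
$$

To see this, we split the integral for $r-W$ at $y=1$.

- For $y\le1$, the inequalities $y-\arctan y\le y^3/3$ and $\arctan y\ge\pi y/4$ bound the contribution by $\frac18(4/\pi)^{5/2}\Delta^2/r^5<0.23\,\Delta^2/r^5$.
- For $y\ge1$, we have $e^{-\Delta^2\arctan y}-e^{-\Delta^2y}\le e^{-\pi\Delta^2/4}\min(1,\Delta^2y)$. We use the first entry of the minimum if $\Delta\ge\tau$, and the second otherwise. In both cases the contribution is at most $2\Delta^2e^{-\pi r^2/4}/(\sqrt\pi\,r^2)<0.67\,\Delta^2/r^5$.

For spins that pass through the crossing, consider the unit vector $\tilde{\mathbf n}$ associated with $W(-\tau)$. At $\tau=0$ it differs from $\mathbf n$ only in the sign of its third component, so $\mathbf n\cdot\tilde{\mathbf n}=1-2P$. Decomposing $\tilde{\mathbf n}$ along and across $\mathbf n$ gives, for $\tau\ge0$,

$$
|W(-\tau)-(1-2P)W(\tau)|\le2\sqrt{P(1-P)}\,\sqrt{r^2-W(\tau)^2}.
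$$

Together with Eq. (14), this yields for every momentum

$$
\big|N-1+2P\,\Theta(-\tau_0)\big|\le\frac{\Delta^2}{r_0^6}+\frac{3\Delta\sqrt P}{r_0^3}, \tag{15}
$$

where $\Theta$ is the step function.

The final spin also fixes the duration of the transient. Since $s_3=w'$ and $w(\tau_0)=r_0$,

$$
\int_{\tau_0}^{\tau}(N-s_3)\,d\tau'=r_0-N\tau_0-\mathbf s\cdot(\boldsymbol\beta-\tau\mathbf n).
$$

For $\tau>0$ we have $|\boldsymbol\beta-\tau\mathbf n|^2=(r-\tau)^2+2\tau(r-W)$. This is at most $\Delta^2$ because $W\ge\tau$, and it tends to zero by Eq. (14). For $\tau_0\le\tau\le0$ it is at most $4r_0^2$. We obtain the sum rule

$$
\int_{\tau_0}^\infty(N-s_3)\,d\tau=r_0-N\tau_0, \tag{16}
$$

and the same bounds allow us to integrate it over momenta.

## Spin polarization

Let $f$ be the Fermi function at temperature $T$, let $\epsilon=p^2/2m$, and write $\int_{\mathbf p}=\int d^dp/(2\pi)^d$. The spin density along $\mathbf e$ is

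$$
S(t)=\frac12\int_{\mathbf p}\delta f\;s_3,\qquad \delta f=f(\epsilon-b)-f(\epsilon+b). \tag{17}
$$

Equations (10) and (16) give its saturation value and the area between the curve and its asymptote:

$$
S_\infty=\frac12\int_{\mathbf p}\delta f\,N,\qquad
\mathcal A\equiv\int_0^\infty[S_\infty-S(t)]\,dt=\frac1{2\kappa}\int_{\mathbf p}\delta f\,(b-Nb_\parallel). \tag{18}
$$

We define the build-up time as $t_b=\mathcal A/[S_\infty-S(0)]$. For an exponential approach to saturation, this would be the time constant.

We first take the splitting $b$ small compared with the Fermi energy or the temperature, at arbitrary fixed $b^2/\kappa$. At $T=0$ this is the regime of Ref. [9]. Then $\delta f=-2b\,\partial_\epsilon f$, and

$$
S_\infty=\sqrt\kappa\int_{\mathbf p}(-\partial_\epsilon f)\,W(\tau_0),\qquad
\mathcal A=\int_{\mathbf p}(-\partial_\epsilon f)\,\big[r_0^2-\tau_0W(\tau_0)\big]. \tag{19}
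$$

Consider the model (2) at $T=0$ with $h_x=h_y=0$, and let $\gamma=F/(\alpha_2p_F^2)$ be the adiabaticity parameter. On the Fermi circle,

$$
\tau_0=\frac{\cos\theta}{\sqrt\gamma},\qquad \Delta^2=\frac{k^2\sin^2\theta}{\gamma}+\frac{h_z^2}{\kappa}.
$$

Only $W_+$ survives the angular average, and the average of $G$ is a modified Bessel function. Equation (12) gives

$$
S_\infty=-\frac{m\sqrt\kappa}{2\pi^{3/2}}\,\mathrm{Re}\int_\Gamma du\,\sqrt{\cot u}\;\partial_u\!\left[e^{-\frac{h_z^2u}{\kappa}-\frac{\tan u+k^2u}{2\gamma}}\,I_0\!\left(\frac{\tan u-k^2u}{2\gamma}\right)\right]. \tag{20}
$$

This covers the whole crossover from adiabatic to sudden driving, at every anisotropy.

Because $\tan u$ is bounded on $\Gamma$, the expansion of Eq. (20) in $1/\gamma$ converges for all $\gamma>0$. Its first terms follow from

$$
\int_0^{\pi/2}\!\sqrt{\cot u}\,du=\frac{\pi}{\sqrt2},\qquad \int_0^{\pi/2}\!u\sqrt{\cot u}\,du=\frac{\pi(\pi-2\ln2)}{4\sqrt2}.
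$$

These give $W_+=\sqrt{\pi/2}\,\Delta^2\,[1+\tau^2-\frac14(\pi-2\ln2)\Delta^2+\dots]$. Hence, at $\mathbf h=0$,

$$
S_\infty=\frac{m\alpha_2p_F}{2\pi}\,k^2\sqrt{\frac{\pi}{8\gamma}}\left[1+\frac{4-3k^2(\pi-2\ln2)}{16\gamma}+O(\gamma^{-2})\right]. \tag{21}
$$

For $k=1$ and $\gamma=10$, these two terms give $0.19660$ times the adiabatic value. The numerical result quoted in Ref. [9] corresponds to $2\times0.0982924\simeq0.19658$.

For a nondegenerate gas of density $n$ in the model (2), all three components of the Zeeman field can be kept. The variables $\tau_0$ and $\Delta$ are independent, and $\tau_0$ is Gaussian with mean $\eta=h_y/\sqrt\kappa$ and variance $v/2$, where $v=2mT\alpha_2^2/\kappa$. We therefore need

$$
W_v(\eta)=\frac1{\sqrt{\pi v}}\int d\tau\;e^{-(\tau-\eta)^2/v}\,W(\tau).
$$

This average maps $\Psi(\tau,x)$ to $\Psi(\eta,x+v)$ for $x>0$. By analytic continuation it does so also for $\mathrm{Im}\,x<0$ with $\mathrm{Re}(1/x)>-1/v$. The condition holds on $\Gamma$ if we choose three sides of a tall rectangle, since $\tan u$ is imaginary on the vertical sides and close to $i$ on the top. Thus

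$$
\frac{W_v(\eta)+W_v(-\eta)}2=\Delta^2\,\mathrm{Re}\int_\Gamma du\;e^{-\Delta^2u}\,\Psi(\eta,v+\cot u). \tag{22}
$$

Let $u_v=\pi/2+\arctan v$ be the zero of $v+\cot u$ in $(0,\pi)$. For $\eta\ge0$ we then have

$$
W_v(\eta)=\eta\,e^{-\Delta^2u_v}+\Delta^2\int_0^{u_v}du\;e^{-\Delta^2u}\,\Psi(\eta,v+\cot u). \tag{23}
$$

Indeed, both sides solve $4\partial_vW_v=\partial_\eta^2W_v$ for $\eta>0$. On the right, the terms from the moving endpoint cancel because $\Psi(\eta,0^+)=\eta$. The two sides agree at $v=0$ by Eq. (8). They agree at $\eta=0$ by Eq. (22), with $\Gamma$ pushed onto the real axis. Their difference is bounded for bounded $v$, so it vanishes by uniqueness for the heat equation on a half line.

The remaining average over $p_y$ replaces $e^{-\Delta^2u}$ by

$$
Z(u)=\frac1{\sqrt{1+k^2vu}}\exp\!\left[-\frac u\kappa\left(h_z^2+\frac{h_x^2}{1+k^2vu}\right)\right]. \tag{24}
$$

Since $\int_{\mathbf p}(-\partial_\epsilon f)=n/2T$, we obtain for $h_y\ge0$

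$$
S_\infty=\frac{n\sqrt\kappa}{2T}\left[\eta\,Z(u_v)-\int_0^{u_v}du\;\frac{dZ}{du}\,\Psi(\eta,v+\cot u)\right]. \tag{25}
$$

The case $h_y<0$ follows from Eq. (22) by the same replacement.

The Gaussian average of $\tau_0W$ is $\eta W_v+\frac v2\partial_\eta W_v$, which determines the area. For $h_y=0$ the result is elementary:

$$
\mathcal A=\frac n{2T}\left\{\frac{h_x^2+h_z^2}{\kappa}+\frac v2\big[1+k^2-Z(u_v)\big]\right\}. \tag{26}
$$

The saturation value (25) decreases strictly with the force. To show this, we set $u=\kappa q$ in Eq. (23) and find

$$
\sqrt\kappa\,W_v=\int_0^\infty dq\;b_\perp^2e^{-b_\perp^2q}\,\Psi(h_y,X).
$$

Here $X=2mT\alpha_2^2+\kappa\cot\kappa q$ up to its first zero, and $X=0$ beyond it. Wherever it is positive, $X$ decreases strictly with $\kappa$, while $\Psi$ increases strictly with $X$.

We now lift the restriction to small splitting, starting with weak forces. Take the model (2) at $T=0$, with $b$ bounded away from zero in the singly occupied region. The adiabatic saturation value is $S_{\max}=\frac12\int_{\mathbf p}\delta f$.

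The first error term in Eq. (15) is $O(\kappa^2)$. The second is $O(\kappa^{3/2})$ times a Gaussian of width $O(\sqrt\kappa)$ in $p_y$, so it also integrates to $O(\kappa^2)$. Therefore

$$
S_{\max}-S_\infty=\int_{\mathbf p}\delta f\;\Theta(-b_\parallel)\,e^{-\pi b_\perp^2/\kappa}+O(F^2). \tag{27}
$$

For a thin isotropic annulus, the leading term agrees with the long-time limit of the interpolation formula proposed heuristically in Ref. [9].

For $\mathbf h=0$ and chemical potential $p_F^2/2m>0$, the region is bounded by the curves

$$
p=\sqrt{p_F^2+m^2\alpha^2}\pm m\alpha,\qquad \alpha^2=\alpha_1^2\sin^2\theta+\alpha_2^2\cos^2\theta.
$$

Its width near the negative $p_x$ axis is $2m\alpha_2+O(p_y^2)$, and the integral in Eq. (27) is Gaussian.

For $h_z\ne0$, all terms containing $P$ are exponentially small. Rescaling $y$ by $\kappa$ in Eq. (13), with the bounds used for Eq. (14) as dominating functions, then gives $r-W=\frac{\Delta^2}{8r^5}[1+o(1)]$. The two cases read

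$$
S_{\max}-S_\infty=
\begin{cases}
\dfrac{m\sqrt{\alpha_2F}}{2\pi^2k}+O(F^{3/2}), & \mathbf h=0,\\[3mm]
\dfrac{(\alpha_2F)^2}{16}\displaystyle\int_{\mathbf p}\delta f\,\frac{b_\perp^2}{b^6}+o(F^2), & h_z\neq0.
\end{cases} \tag{28}
$$

A perpendicular Zeeman field thus changes the error of the adiabatic approximation from $F^{1/2}$ to $F^2$.

As $F\to0$, $N\to1$ almost everywhere. For $\mathbf h=0$, Eq. (18) gives $\kappa t_b\to\int_{\mathbf p}\delta f\,b\,/\int_{\mathbf p}\delta f$. Performing the radial integrals,

$$
t_b\simeq\frac{\big\langle\alpha^2\,(p_F^2+\frac43m^2\alpha^2)\big\rangle_\theta}{\alpha_2F\,\big\langle\alpha\sqrt{p_F^2+m^2\alpha^2}\big\rangle_\theta}
\;\xrightarrow{\;m\alpha\ll p_F\;}\;\frac{p_F}F\,\frac{\pi(1+k^2)}{4E_k}. \tag{29}
$$

Here $\langle\cdot\rangle_\theta$ is the angular average and $E_k=\int_0^{\pi/2}\sqrt{\cos^2\theta+k^2\sin^2\theta}\,d\theta$ is a complete elliptic integral.

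The last factor in Eq. (29) equals $\pi/4$ at $k=0$ and $1$ at $k=1$. It increases strictly for $k\ge1$, because $d\ln E_k/dk<1/k\le2k/(1+k^2)$, and it behaves as $\pi k/4$ for large $k$. This quantifies the slow build-up seen numerically in Ref. [12] for $\alpha_1>\alpha_2$.

For strong forces we can treat the general model (1) at any temperature. We have $W=\tau+\sqrt{\pi/2}\,\Delta^2+O(r^3)$ uniformly, by Taylor expansion for $r\le1$ and by $|W|\le r$ for $r\ge1$. Let $\mathcal E_\perp=\int_{\mathbf p}\delta f\,b_\perp^2/b$, assumed nonzero. Equation (18) gives $\mathcal A=\mathcal E_\perp/2\kappa+O(\kappa^{-3/2})$ and

$$
S_\infty-S(0)=\sqrt{\frac{\pi}{8\kappa}}\;\mathcal E_\perp+O(\kappa^{-1}),\qquad
t_b=\sqrt{\frac2{\pi\kappa}}+O(\kappa^{-1}). \tag{30}
$$

The delay due to anisotropy has disappeared. The build-up time no longer depends on the transverse coupling, the Zeeman field, the density or the temperature.

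## Interacting gas

We now add a spin-independent pair potential of any strength, in a periodic volume $\mathcal V$. The total momentum commutes with the Hamiltonian and with the total spin $\hat S$ along $\mathbf e$, so its coupling to the force does not affect the spin. The evolution is then generated by $\hat H_0-2\kappa t\hat S$, starting from the Gibbs state of the full initial Hamiltonian $\hat H_0$.

It follows that $d\langle\hat H_0\rangle/dt=2\kappa t\,d\langle\hat S\rangle/dt$. In terms of the running mean $\bar S(t)=t^{-1}\int_0^tS\,dt'$, this integrates to

$$
2\kappa\mathcal V\,t\,[S(t)-\bar S(t)]=\langle\hat H_0\rangle_t-\langle\hat H_0\rangle_0 .
$$

The right side is nonnegative, because no unitary evolution lowers the energy of a Gibbs state [18]. Since $d\bar S/dt=(S-\bar S)/t$, the running mean never decreases, and

$$
S(t)\ge\bar S(t)\ge S(0). \tag{31}
$$

The induced polarization therefore never reverses sign, for any interaction, SOC, Zeeman field or temperature.

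To find its magnitude, we take the couplings (2) with $\mathbf h=0$, in two or three dimensions. We expand in $\alpha_{1,2}$ at fixed $\kappa$ and $t$. The only term that changes $\hat S$ is $-\hat V$, with $\hat V=-\alpha_1\sum_jp_{jy}\sigma_{jx}$. Time reversal gives $S(0)=0$, and a spin rotation by $\pi$ about $y$ shows that $S(t)$ is even in $\alpha_1$. The leading term is thus proportional to $\alpha_1^2$, and it can be computed with the exact eigenstates of the interacting gas without SOC.

Let $a$ and $c$ be two such states with $S_c=S_a+1$, Gibbs weights $\rho_a$ and $\rho_c$, and $\omega=E_a-E_c$. To first order in $\hat V$, the density matrix obeys

$$
i\dot\rho_{ca}=-(\omega+2\kappa t)\rho_{ca}+\omega D\,V_{ca},\qquad \rho_{ca}(0)=D\,V_{ca}, \tag{32}
$$

where $D=(\rho_c-\rho_a)/\omega$, continued by its limit at $\omega=0$. Setting

$$
\tau_0=\frac{\omega}{2\sqrt\kappa},\qquad \tau=\tau_0+\sqrt\kappa\,t,\qquad \phi=\int_{\tau_0}^{\tau}e^{i(y^2-\tau_0^2)}dy,
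$$

the solution is $\rho_{ca}=DV_{ca}\,\phi'\,(1-2i\tau_0\phi^*)$. The pair contributes $2\,\mathrm{Im}(V_{ca}^*\rho_{ca})$ to $d\langle\hat S\rangle/dt$. Its contribution to $\langle\hat S\rangle$ is therefore $2D|V_{ca}|^2K/\sqrt\kappa$, with $K=\mathrm{Im}\,\phi-\tau_0|\phi|^2$.

The operator $\hat V$ is $-m\alpha_1$ times a spin current. Let $\sigma_s(\omega)$ be the real part of the conductivity for $j_\uparrow-j_\downarrow$, which is even and nonnegative. A spin rotation by $\pi$ about $x$ exchanges the transitions that raise and lower $\hat S$, so each kind supplies half of the Kubo formula:

$$
\frac2{\mathcal V}\sum_{a,c}D\,|V_{ca}|^2\,\delta(\omega-E_a+E_c)=\frac{m^2\alpha_1^2}{\pi}\,\sigma_s(\omega).
$$

The polarization at order $\alpha_1^2$, exact in the interaction and in the sweep rate $\kappa$, is then

$$
S^{(2)}(t)=\frac{m^2\alpha_1^2}{\pi\sqrt\kappa}\int_{-\infty}^\infty d\omega\;\sigma_s(\omega)\left(\mathrm{Im}\,\phi-\tau_0|\phi|^2\right). \tag{33}
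$$

This extends to a driven gas the known link between spin relaxation under SOC and spin transport without it [19].

Suppose first that $\int|\omega|\sigma_s\,d\omega$ is finite. Since $\phi$ is uniformly bounded, we may let $t\to\infty$ under the integral. At $t=\infty$ one has $K=\sqrt{\pi/8}$ for $\tau_0=0$, and

$$
\frac{dK}{d\tau_0}=-|\phi|^2=-\left|\sqrt{\frac\pi8}\,(1+i)-\int_0^{\tau_0}e^{iy^2}dy\right|^2 .
$$

The even part of $K$ is therefore $\sqrt{\pi/8}\,g(\tau_0)$, with

$$
g(x)=1+2\int_0^x(x-y)(\cos y^2+\sin y^2)\,dy .
$$

Both Fresnel integrals are positive for a positive upper limit, so $g$ increases strictly with $|x|$. When spin-rotation symmetry is unbroken, the spin f-sum rule in the thermodynamic limit reads $\int_{-\infty}^\infty\sigma_s\,d\omega=\pi n/m$ [20,21]. We conclude that

$$
S^{(2)}_\infty=\frac{m^2\alpha_1^2}{\sqrt{8\pi\kappa}}\int_{-\infty}^\infty d\omega\;\sigma_s(\omega)\,g\!\left(\frac{\omega}{2\sqrt\kappa}\right)\ \ge\ \sqrt{\frac{\pi}{8\kappa}}\;mn\alpha_1^2 . \tag{34}
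$$

The lower bound is the ideal-gas value, and in two dimensions it coincides with the first term of Eq. (21). Equality requires all the spectral weight to lie at $\omega=0$. Any interaction that damps the spin current therefore strictly increases $S^{(2)}_\infty$.

The first moment of $\sigma_s$ diverges for contact interactions in three dimensions. There $\sigma_s\simeq C/[3\pi(m|\omega|)^{3/2}]$ at high frequency, where $C$ is Tan's contact density [20,22].

In Eq. (33), the term $\mathrm{Im}\,\phi$ and any finite frequency window give contributions that remain bounded in time. In the remainder we set $\omega=-2\kappa t\,x$. As $t\to\infty$, $|\phi|^2\to\pi$ for $0<x<1$, where the integration range of $\phi$ contains the stationary point. Outside $[0,1]$, $|\phi|$ is at most the inverse distance of that range from the origin, so it tends to zero. These bounds dominate the integrand by a multiple of $\min(|x|^{-1/2},|x|^{-3/2})$. Hence

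$$
S^{(2)}(t)\simeq\frac{m^2\alpha_1^2}{2\kappa}\int_0^{2\kappa t}\omega\,\sigma_s(\omega)\,d\omega\simeq\frac{\alpha_1^2\,C}{3\pi}\sqrt{\frac{2mt}{\kappa}},\qquad t\to\infty. \tag{35}
$$

At this order there is no saturation. However large the Zeeman energy $2\kappa t$ becomes, a close pair of atoms can flip one spin and convert that energy into relative motion.

## Discussion

The saturation value and the build-up time of the ideal gas are both determined by the single function $W$. Equations (20), (25) and (26) give explicit expressions for quantities that previously required a numerical sum over Landau-Zener solutions. The slow response reported in Ref. [12] is a weak-force effect, described by Eq. (29). At strong force it gives way to the universal time $\sqrt{2/\pi\kappa}$.

The results have different ranges of validity. Equations (18) and (27)–(31) allow any SOC strength, while the single-integral forms assume a small splitting. Equations (33)–(35) are exact statements about the term of second order in the SOC, and we have not bounded the higher orders. In particular, Eq. (35) can describe the actual polarization only while $S\ll n$ and $2\kappa t\ll1/(mr_e^2)$, where $r_e$ is the range of the potential.

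Within these limits, the plateau found in Refs. [9,12] depends on the absence of collisions as well as on the absence of disorder. In an atomic gas with tunable interactions, the polarization of an accelerated cloud should give access to the spin conductivity and, at late times, to the contact.
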